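\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{statement}{Statement}

\title{\bf The fate of cosmological bounces in polynomial metric $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how cosmological bounces end in metric $f(R)$ gravity, for every polynomial with $f(0)\le0$ and $f'(R)>0$ for $R\ge0$. Every bounce of a flat or open FLRW universe, and more generally of a Bianchi I--VIII universe with arbitrary anisotropy, reaches a zero $R_c$ of $f''(R)$ on at least one side. This takes a finite proper time, which we bound with an optimal constant, and $\dot R$ always diverges on arrival. In particular the claim that $R_c$ is inaccessible in cubic gravity is incorrect. For flat FLRW spacetime we also classify the evolution on the other side of the bounce. Using the Ricci scalar as the evolution parameter, we then prove that for Bianchi I bounces, in vacuum or with a fluid of positive pressure, the singularity persists under all small perturbations of the data, without symmetry. When $f''$ changes sign it cannot be crossed even by a distributional solution with a $C^2$ metric, and the two Einstein frame potentials that meet there describe two spacetimes ending on the same hypersurface.
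\end{abstract}

\section{Introduction}

Observations of the microwave background say a great deal about the early universe, but not whether it had a beginning. Inflation accounts for the data while leaving the initial singularity in place, and this has sustained interest in models where the expansion follows an earlier contraction \cite{Novello}. In general relativity a spatially flat universe can bounce only if matter violates the null energy condition. In metric $f(R)$ gravity \cite{SF} the curvature terms can play this role. The conditions for a bounce were studied in Refs.~\cite{Carloni,Paul}, and the growth of anisotropy before it in Ref.~\cite{Aniso}.

Bhattacharya and Chakrabarty \cite{BC} examined flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) bounces in cubic gravity. They showed that the Einstein frame has two scalar potentials, which meet at the root $R_c$ of $f''(R)=0$, and they found numerical bounces on both. From a linearization about $R_c$ they concluded that a bouncing universe needs an infinite time to get there, and they expected the same for polynomials of higher degree.

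The closest rigorous or analytic results point in a different direction. Appleby, Battye and Starobinsky \cite{ABS} had observed that an FLRW solution which meets a simple zero of $f''$ generically does so at a finite time, with $\dot R\propto|t-t_s|^{-1/2}$; see also Ref.~\cite{BIT}. This is a local description, and it does not say which solutions get there. Glavan and Vokrouhlick\'y \cite{GV} recently showed that the Hamiltonian constraint structure degenerates at $f''=0$. Recent global studies of FLRW dynamics treat quadratic gravity \cite{ALM}, which has no such point, and $R+\alpha R^n$ \cite{CS}, where for odd $n$ a reflection rule is imposed at $f''=0$. Without symmetry, the well-posedness theory \cite{LM} stays away from $f''=0$, and related sudden singularities have been studied by formal series \cite{Shock}.

In this paper we show that arrival at $f''=0$ is a consequence of the bounce itself. Our main result, Statement~\ref{s1}, holds for polynomials of any degree and for all Bianchi types I--VIII. It needs no smallness or genericity assumption on the solution. We then find all possible futures on the other side of a flat bounce (Statement~\ref{s2}). Finally we drop all symmetry, and prove that the singularity is nonlinearly stable and cannot be crossed (Statement~\ref{s3}), and that it carries freely specifiable data (Statement~\ref{s4}). To our knowledge these results are new. The exponent $1/2$ is that of Ref.~\cite{ABS}.

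The next section collects the field equations and two monotonic quantities. Section~\ref{arrival} proves the main result, applies it to cubic gravity and treats the other side of the bounce. Section~\ref{nosym} deals with spacetimes without symmetry, and section~\ref{concl} concludes.

\section{Metric $f(R)$ gravity and its Einstein frame branches}

We set $8\pi G=1$ and write $F=f'(R)$. The field equations and their trace are
\begin{align}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F&=T_{\mu\nu}\,,\label{field}\\
3\Box F+RF-2f&=T\,.\label{trace}
\end{align}
Matter is a perfect fluid with $\rho\ge0$ and $P=\omega\rho$, where $\omega\ge0$ is constant. Throughout, $f$ is a nonlinear polynomial of degree $n$ with
\begin{equation}
f(0)\le0\,,\qquad F(R)>0\quad\text{for }R\ge0\,,
\label{hyp}
\end{equation}
and $R$ takes values in the largest interval containing $[0,\infty)$ on which $F>0$. Thus gravity is attractive and the cosmological constant is not negative. We will often use
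\begin{equation}
U\equiv RF-f\,,\qquad \frac{dU}{dR}=Rf''\,,\qquad U(0)\ge0\,.
\label{U}
\end{equation}

A {\it branch} is a maximal open interval of $R$ on which $f''\ne0$. On a branch where $F>0$, define
\[
\tilde g_{\mu\nu}=Fg_{\mu\nu}\,,\qquad \phi=\Phi(R)\equiv\sqrt{3/2}\,\ln F\,,\qquad V=\frac{U}{2F^2}\,.
\]
Then Eq.~(\ref{field}) is equivalent \cite{SF} to $\nabla_\mu T^{\mu\nu}=0$ together with
\begin{align}
\tilde R_{\mu\nu}&=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu}+F^{-1}\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right),\label{ein1}\\
\tilde\Box\phi&=V_\phi+\frac{T}{\sqrt6\,F^2}\,,\qquad V_\phi\equiv\frac{dV}{d\phi}=\frac{2f-RF}{\sqrt6\,F^2}\,.\label{ein2}
\end{align}
Both $V$ and $V_\phi$ are smooth functions of $R$, even where $f''=0$. They fail to be smooth only when regarded as functions of $\phi$.

\subsection{The bouncing conditions in homogeneous universes}

Consider a Bianchi universe with comoving fluid. Let $a$ be the mean scale factor, $H=\dot a/a$, $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the shear scalar, and $S$ the scalar curvature of the homogeneous slices. In types I--VIII one has $S\le0$ \cite{Wald}. These types include the flat and open FLRW models.

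The Ricci scalar is $R=6\dot H+12H^2+2\sigma^2+S$. The constraint, the time-time component and the spatial trace of Eq.~(\ref{field}) are
\begin{align}
3H^2F+3H\dot F&=\rho+\tfrac12U+F\left(\sigma^2-\tfrac12S\right),\label{con}\\
3F(\dot H+H^2)+2F\sigma^2-3H\dot F&=\tfrac12f-\rho\,,\label{tt}\\
\ddot F+2H\dot F-F(\dot H+3H^2)&=-\tfrac12f-P+\tfrac13FS\,.\label{ss}
\end{align}
Eq.~(\ref{trace}) becomes
\begin{equation}
\frac{d}{dt}\left(a^3\dot F\right)=\tfrac13a^3\left(RF-2f+\rho-3P\right).
\label{trh}
\end{equation}

A {\it bounce} is a smooth solution near $t=0$ with $H(0)=0$ and $\dot H(0)>0$. A subscript zero denotes the value at $t=0$. Eq.~(\ref{con}) gives $U_0\le0$, and Eq.~(\ref{tt}) gives $f_0>0$. Since $f$ is increasing and $f(0)\le0$, every bounce has
\begin{equation}
R_0>0\,,\qquad f_0>0\,,\qquad U_0\le0\,.
\label{bounce}
\end{equation}

\subsection{Two monotonic quantities}

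Define
\[
\tilde H=\frac{\dot F+2HF}{2F^{3/2}}\,,\qquad \Pi=a^3\left(\dot F-HF\right).
\]
The first is the Einstein frame Hubble parameter, whose monotonicity is standard. The sum of Eqs.~(\ref{tt}) and (\ref{ss}) gives
\begin{equation}
\frac{d\tilde H}{dt}=-\frac{1}{2F^{3/2}}\left[\frac{3\dot F^2}{2F}+\rho+P+2F\sigma^2-\frac{FS}{3}\right]\le0\,.
\label{mon1}
\end{equation}
Eq.~(\ref{ss}) alone gives
\begin{equation}
\frac{d\Pi}{dt}=-a^3\left(\tfrac12f+P-\tfrac13FS\right)\le-\tfrac12a^3f\,.
\label{mon2}
\end{equation}
Neither relation requires $f''\ne0$. The two quantities are useful together because $H$ cancels in the combination
\begin{equation}
3\dot F=2a^{-3}\Pi+2F^{3/2}\tilde H\,.
\label{comb}
\end{equation}
This fixes the sign of $\dot F$ even if shear makes the universe recollapse.

\section{The arrival of every bounce at a zero of $f''(R)$}
\label{arrival}

Reversing time turns a bounce into a bounce and changes the sign of $\dot F_0$. Hence every bounce has $\dot F_0\le0$ for at least one choice of the direction of time.

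\begin{statement}\label{s1}
Let $f$ satisfy (\ref{hyp}). Take any bounce of Bianchi type I--VIII, with time directed so that $\dot F_0\le0$. Then $R$ moves monotonically from $R_0$ to a zero $R_c>0$ of $f''$, and reaches it at a time
\begin{equation}
t_s\le\sqrt{\frac{6}{R_m}}\;{\rm arccosh}\sqrt{\frac{F_0}{F_c}}\,,
\label{bound}
\end{equation}
where $R_m=\min(R_0,R_c)$ and $F_c=F(R_c)$. Up to that time
\begin{equation}
\frac{F}{F_0}\le\frac{a}{a_0}\le\sqrt{\frac{F_0}{F}}\,.
\label{abound}
\end{equation}
As $t\to t_s$, the spatial metric, $H$, $\sigma$ and $\rho$ have regular limits, and $\dot F$ tends to a strictly negative number. Consequently $|\dot R|\to\infty$. If the zero of $f''$ has order $k$, then $|R-R_c|$ is asymptotic to a positive multiple of $(t_s-t)^{1/(k+1)}$.
\end{statement}

We begin the proof by identifying $R_c$. At the bounce $\tilde H\le0$ and $\Pi\le0$. By Eqs.~(\ref{bounce}), (\ref{mon1}) and (\ref{mon2}), for small $t>0$ we have $\tilde H\le0$ and $\Pi<0$. Eq.~(\ref{comb}) then gives $\dot F<0$. Since $\dot F=f''\dot R$, the solution lies for small $t>0$ in a single branch $J$, whose closure contains $R_0$. Let $R_c$ be the end of $J$ towards which $F$ decreases. There are two cases.

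\begin{itemize}
\item If $f''<0$ on $J$, then $R_c$ is the upper end, so $R_c>R_0>0$. It is finite, because a polynomial that decreases on a half line $R>R_0$ becomes negative, contrary to (\ref{hyp}).
\item If $f''>0$ on $J$, then $R_c$ is the lower end. Were $R_c\le0$, Eq.~(\ref{U}) would give $U_0>U(0)\ge0$, contradicting (\ref{bounce}). So $J\subset(0,\infty)$ and $R_c>0$.
\end{itemize}
In both cases $R_c$ is a positive zero of $f''$, and $F>F_c>0$ on $J$.

Let $(0,t_s)$ be the maximal interval on which the solution exists with $R\in J$. We claim that $\dot F<0$ on all of it. As long as this inequality holds, $R$ lies between $R_0$ and $R_c$. There $dU/dF=R\ge R_m>0$, so $U\le U_0\le0$. This means that
\begin{equation}
f\ge RF\ge R_mF>0\,.
\label{fbig}
\end{equation}
Hence $\Pi$ keeps decreasing, while $\tilde H\le0$. By Eq.~(\ref{comb}), $\dot F$ can have no first zero, which proves the claim.

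To bound the time, put $G=a^2F$ and $Y=(a/F)^{1/3}$. Then
\[
\dot G=2a^2F^{3/2}\tilde H\le0\,,\qquad G^{4/3}\dot Y=-\tfrac13\Pi\ge0\,,\qquad G^{4/3}Y=a^3F\,.
\]
The first two relations give (\ref{abound}). Differentiating the second, and using (\ref{mon2}) and (\ref{fbig}), we find
\[
G^{4/3}\ddot Y=-\tfrac13\dot\Pi-\tfrac43G^{1/3}\dot G\dot Y\ \ge\ \tfrac16a^3f\ \ge\ \tfrac16R_m\,G^{4/3}Y\,.
\]
Thus $\ddot Y\ge\mu^2Y$ with $\mu^2=R_m/6$. The function $\dot Y\cosh\mu t-\mu Y\sinh\mu t$ is therefore nondecreasing, and it starts out nonnegative. It follows that $Y\ge Y_0\cosh\mu t$. On the other hand $Y^6=G/F^3\le G_0/F^3$. Together these give
\[
F(t)\le\frac{F_0}{\cosh^2\mu t}\,,
\]
and (\ref{bound}) follows because $F>F_c$.

It remains to see what happens at $t_s$. By (\ref{abound}), $a$ is bounded above and away from zero, so $\rho\propto a^{-3(1+\omega)}$ is bounded. Eq.~(\ref{trh}) now bounds $\dot F$. The signs of $\Pi$ and $\tilde H$ give $\dot F/F\le H\le-\dot F/(2F)$, which bounds $H$. Eq.~(\ref{con}) then bounds $\sigma$, since $S\le0$.

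The second fundamental form is therefore bounded on a finite time interval. So the spatial metric, written in an invariant frame, stays in a compact set of positive matrices. The evolution equations are ordinary differential equations whose right hand sides stay bounded, so all variables have limits at $t_s$. If the limit of $R$ were inside $J$ the solution could be continued. Hence $R\to R_c$.

Finally, Eq.~(\ref{comb}) gives $\dot F(t_s)\le\frac23a^{-3}\Pi(t_s)<0$. So $F-F_c$ vanishes linearly in $t_s-t$. It also vanishes like $|R-R_c|^{k+1}$, and $\dot R=\dot F/f''$. This completes the proof.

A bounce with $\dot F_0=0$, for example a time-symmetric one, meets this singularity on both sides.

\subsection{The case of cubic gravity and the sharpness of the result}

The theory of Ref.~\cite{BC} is
\begin{equation}
f=R+\beta R^2+\gamma R^3\,,\qquad \beta<0\,,\quad \beta^2<3\gamma\,.
\label{cubic}
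\end{equation}
Here $R_c=-\beta/(3\gamma)$. With $q=\gamma R_c^2\in(0,\frac13)$ we have
\[
F_c=1-3q\,,\qquad U=\gamma R^2(2R-3R_c)\,,\qquad RF-2f=\gamma R^3-R\,.
\]
Bounces thus occur for $0<R_0\le\frac32R_c$. Following Ref.~\cite{BC}, we call the branch $R>R_c$ the $V_1$ branch and the branch $R<R_c$ the $V_2$ branch.

For their parameters, $\gamma=\frac23\beta^2$, every bounce on $V_1$ has $F_0/F_c\le5/4$ and $R_m=1/(2|\beta|)$. Statement~\ref{s1} gives
\[
t_s\le\sqrt{12|\beta|}\,\ln\frac{1+\sqrt5}{2}\,,\qquad \frac{a}{a_0}\le\frac{\sqrt5}{2}\,.
\]
For $|\beta|=10^{12}$ in Planck units, the singularity lies less than $1.7\times10^6$ Planck times from the bounce. On that side the scale factor never exceeds its value at the bounce by as much as $12\%$.

The argument for an infinite time in Ref.~\cite{BC} fails because it treats $\dot R$ as small near $R_c$, and so drops the terms $f''\dot R$ and $f'''\dot R^2$. In fact the first has a nonzero limit and the second diverges. In particular the term $3H\dot F$ survives in Eq.~(\ref{con}), which allows $H^2>0$ in vacuum although $V(R_c)<0$.

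The constant $6$ in (\ref{bound}) cannot be lowered. To see this, take flat radiation bounces in (\ref{cubic}) with $\dot F_0=0$, and let $R_0\to R_c$. By (\ref{abound}), $a/a_0\to1$ uniformly, so Eq.~(\ref{trh}) gives
\[
F_0-F_c=\tfrac16R_c(1-q)\,t_s^2\,\big(1+o(1)\big)\,.
\]
The squared ratio of $t_s$ to the right hand side of (\ref{bound}) therefore tends to $(1-3q)/(1-q)$. This approaches one as $q\to0$.

The restrictions on the Bianchi type and on $f(0)$ are also needed. The theory (\ref{cubic}) admits de Sitter space with $R=\gamma^{-1/2}$, whose closed slicing is a type IX bounce with constant $R$. The theory $f=f(0)+R+\alpha R^2$, with $f(0)>0$ and $\alpha>0$, has flat vacuum bounces at $R_0^2=f(0)/\alpha$, but its $f''$ has no zero.

\subsection{The other side of the bounce for flat FLRW spacetime}

\begin{statement}\label{s2}
Let $f$ satisfy (\ref{hyp}), let $0\le\omega\le1$, and take a flat FLRW bounce with $\dot F_0>0$. Follow it to the future while $R$ stays in the branch $J$ containing $R_0$. Exactly one of the following occurs.
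\begin{itemize}
\item[(a)] $R$ reaches a zero of $f''$ in finite time, with $a>0$ and $H$ finite.
\item[(b)] The solution exists for all $t>0$, $R$ tends to a root $R_\infty$ of $RF=2f$, and $12H^2\to R_\infty$.
\item[(c)] There is a big rip at a finite time $t_+$, with $R\to+\infty$ and
\[
H\sim\frac{(n-1)(2n-1)}{(n-2)\,(t_+-t)}\,.
\]
\item[(d)] $a\to0$ in finite time. This is possible only if $f''<0$ on $J$.
\end{itemize}
\end{statement}

The proof of Statement~\ref{s1}, with time reversed, shows that $F>F_c>0$ on $J$. It also shows that $f''$ has a zero, so $n\ge3$. Hence $V$ and $V_\phi$ are bounded on $J$ and tend to zero at an infinite end of $J$. At such an end
\[
\lambda\equiv-\frac{V_\phi}{V}\ \longrightarrow\ \lambda_\infty=\sqrt{\frac23}\;\frac{n-2}{n-1}\,.
\]
Let $d\tau=\sqrt F\,dt$, $\tilde a=\sqrt F\,a$, $\tilde\rho=\rho/F^2$ and $c=(1-3\omega)/\sqrt6$. The Einstein frame equations are
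\begin{gather}
\phi_{\tau\tau}+3\tilde H\phi_\tau+V_\phi=c\tilde\rho\,,\qquad \tilde\rho_\tau=-\left[3(1+\omega)\tilde H+c\phi_\tau\right]\tilde\rho\,,\label{e1}\\
3\tilde H^2=\tfrac12\phi_\tau^2+\tilde\rho+V\,,\qquad -2\tilde H_\tau=K\equiv\phi_\tau^2+(1+\omega)\tilde\rho\,.\label{e2}
\end{gather}
Since $0\le\omega\le1$,
\begin{equation}
3\tilde H^2-V\le K\le2\,(3\tilde H^2-V)\,.
\label{K}
\end{equation}
Let $\tau_+\le\infty$ be the end of the maximal interval in $J$. As $\tilde H$ is nonincreasing, it either tends to $-\infty$ or is bounded.

Suppose first that $\tilde H\to-\infty$. By (\ref{K}), eventually $\tilde H^2\le-\tilde H_\tau\le4\tilde H^2$. The lower bound makes $\tau_+$ finite. The upper bound gives $|\tilde H|\ge1/[4(\tau_+-\tau)]$, so $\tilde a\to0$. Because $F>F_c$, the Jordan frame time is finite too, and $a\to0$. If $f''>0$ on $J$, then $R>0$ on $J$, and the identity
\begin{equation}
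\frac{d^2(a^2)}{dt^2}=\frac{R}{3}\,a^2
\label{convex}
\end{equation}
keeps $H>0$ after the bounce, which excludes $a\to0$. This is case (d).

Suppose next that $\tilde H$ is bounded. Then $\phi_\tau$, $\tilde\rho$ and their derivatives are bounded. If $\tau_+<\infty$, all variables have finite limits, and maximality forces $R$ to an end of $J$. This is case (a).

If $\tau_+=\infty$, then $K$ is integrable and has a bounded derivative. So $\phi_\tau\to0$ and $\tilde\rho\to0$, and $V$ converges. Since $V$ is a nonconstant rational function of $R$, it follows that $R$ has a limit in $[-\infty,\infty]$. At a finite limit $R_\infty$, Eq.~(\ref{e1}) forces $V_\phi=0$, that is $RF=2f$. Then $3H^2\to FV=R_\infty/4$, which is case (b). At an infinite limit, $\tilde H$ decreases to zero through positive values. We treat the two signs in turn.

The limit $R\to-\infty$ cannot occur. There $V<0$, so $K\ge3\tilde H^2$. Also $K\ge\phi_\tau^2$, and hence $K\ge\sqrt3\,|\phi_\tau|\tilde H$. At late times $0<\lambda<\sqrt{2/3}$, and therefore
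\[
(\ln|V|)_\tau=-\lambda\phi_\tau\ \ge\ -\frac{\lambda K}{\sqrt3\,\tilde H}\ \ge\ \theta\,(\ln\tilde H)_\tau\,,\qquad \theta=\frac{2\sqrt2}{3}<1\,.
\]
Thus $-2\tilde H_\tau\ge|V|\ge{\rm const}\cdot\tilde H^\theta$ with a positive constant. Then $\tilde H$ vanishes in finite time, a contradiction.

If $R\to+\infty$, then $f''>0$ on $J$. By (\ref{convex}) we have $\rho\le\rho_0$, and so $\tilde\rho/V=2\rho/U\to0$. We use the variable $z=\phi_\tau/(\sqrt6\tilde H)$ of Ref.~\cite{CLW}. At late times $|z|<1$, and $V/(3\tilde H^2)=(1-z^2)(1+o(1))$. Since $\phi\to\infty$ and $|z|<1$, we also have $\ln\tilde a\to\infty$. Eqs.~(\ref{e1}) and (\ref{e2}) give
\[
\frac{d\,{\rm artanh}\,z}{d\ln\tilde a}=3(z_\infty-z)+o(1)\,,\qquad z_\infty=\frac{\lambda_\infty}{\sqrt6}=\frac{n-2}{3(n-1)}\,,
\]
and so $z\to z_\infty$. Now $H=\sqrt F\tilde H(1-z)$, which implies
\[
\frac{U}{6FH^2}\to\frac{1+z_\infty}{1-z_\infty}=\frac{4n-5}{2n-1}\,.
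\]
Using $U/(RF)\to(n-1)/n$ and $R=6\dot H+12H^2$, we obtain
\[
\frac{\dot H}{H^2}\to\frac{n-2}{(n-1)(2n-1)}>0\,.
\]
Hence $1/H$ vanishes linearly at a finite time. This is case (c), and the proof is complete. The exponent agrees with that of the known power law solution of $R^n$ gravity, see Ref.~\cite{BIT}.

For cubic gravity we can say more. {\it For fixed $\omega\in[0,1]$ and almost all data $(R_0,\dot F_0)$, a flat bounce with matter in the theory (\ref{cubic}) ends within a finite time in both directions, at $R_c$, in a big rip, or at $a=0$.}

Indeed, in case (b) we have $R_\infty=0$ or $R_\infty=\gamma^{-1/2}$. At these points $d^2V/d\phi^2$ has the sign of $(1-3\gamma R^2)/f''$, which is negative for both. Eliminate $\tilde\rho$ with the constraint, leaving a smooth system for $(\phi,\phi_\tau,\tilde H)$. Its linearization is block triangular, and it has a positive eigenvalue, which solves $s^2+3\tilde Hs+d^2V/d\phi^2=0$. By the centre-stable manifold theorem, the orbits converging to these equilibria form a null set. The bounce data form a surface transverse to the flow, so case (b) has measure zero in that surface as well.

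On the $V_1$ branch, case (a) is always a second singularity of the kind found in Statement~\ref{s1}. For there $\rho\le\rho_0\le qR_c/2$, so if $\dot F$ vanished at $R_c$, Eq.~(\ref{trh}) would give $3\ddot F\le-R_c(1-\frac32q)<0$. This is incompatible with $F>F_c$ just before.

\section{The behavior near $R=R_c$ without any symmetry}
\label{nosym}

We now ask whether the singularity is an artifact of homogeneity. The usual stability theory does not apply up to $R_c$, because the nonlinearity $V_\phi$ in Eq.~(\ref{ein2}) is in general not even Lipschitz in $\phi$ there. We remove this difficulty by making $R$ an independent variable. A scalar field was used as time in a big bang stability problem by Beyer and Oliynyk \cite{BO}. Here we use the classical partial hodograph transformation, which changes the independent variables but keeps the harmonic components of the fields as unknowns.

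In this section space is the torus $\mathbb T^3$, and either matter is absent or $\rho>0$ and $0<\omega\le1$. Cauchy data consist of the metric, the second fundamental form, $F$ and its normal derivative, and the fluid variables, subject to the constraints.

We rely on the following standard theorem \cite{Kato,Ring}. A quasilinear symmetric hyperbolic system on $\mathbb T^3$ with smooth coefficients has a unique smooth local solution, in both time directions, for smooth data. If a smooth solution exists on a compact interval, then smooth data close to its data in the Sobolev norm $W^{s,2}$, $s\ge4$, give a smooth solution on the same interval, uniformly close to it in $W^{s,2}$.

\subsection{The Ricci scalar as the evolution parameter}

Let $C^\mu=\tilde g^{\alpha\beta}\tilde\Gamma^\mu_{\alpha\beta}$, and replace $\tilde R_{\mu\nu}$ in Eq.~(\ref{ein1}) by $\tilde R_{\mu\nu}-\tilde\nabla_{(\mu}C_{\nu)}$. This is the usual harmonic reduction \cite{Ring}. Each component $\psi$ of $(\tilde g_{\mu\nu},\phi)$ then obeys an equation $\tilde g^{\alpha\beta}\partial_\alpha\partial_\beta\psi=Q$, with $Q$ of lower order. In terms of $\psi_\mu=\partial_\mu\psi$ it reads
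\begin{gather}
\partial_0\psi=\psi_0\,,\qquad \tilde g^{ij}(\partial_0\psi_j-\partial_j\psi_0)=0\,,\label{first}\\
-\tilde g^{00}\partial_0\psi_0-2\tilde g^{0i}\partial_i\psi_0-\tilde g^{ij}\partial_i\psi_j=-Q\,.\nonumber
\end{gather}
With $\zeta=\sqrt\omega\,\ln\rho/(1+\omega)$, the fluid equations are
\[
u^\mu\partial_\mu\zeta+\sqrt\omega\,\nabla_\mu u^\mu=0\,,\qquad
u^\mu\nabla_\mu u^\nu+\sqrt\omega\,(g^{\mu\nu}+u^\mu u^\nu)\partial_\mu\zeta=0\,.
\]
We fix $u^0$ by normalization and contract the second equation with $g_{\nu\lambda}\,\partial u^\lambda/\partial u^i$. The result is a symmetric system for $(\zeta,u^i)$. On a variation $(\delta\zeta,e)$ with $e\perp u$, the matrix multiplying $\partial_0$ has the quadratic form $u^0(\delta\zeta^2+|e|^2)+2\sqrt\omega\,e^0\delta\zeta$. This is positive, because $\omega\le1$ and $|e^0|<u^0|e|$ for $e\ne0$.

Write $p_\mu=\partial_\mu\phi$, and collect all unknowns other than $\phi$ in $Z=(\tilde g_{\mu\nu},\partial_\lambda\tilde g_{\mu\nu},p_\mu,\zeta,u^i)$. The full system is
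\begin{equation}
A^\mu(R,Z)\,\partial_\mu Z=B(R,Z)\,,\qquad \partial_0\phi=p_0\,,\qquad \phi=\Phi(R)\,.
\label{sys}
\end{equation}
The matrices $A^\mu$ are symmetric, and $A^0$ is positive when $\tilde g^{00}<0$ and $\tilde g^{ij}$ is positive definite. The coefficients involve $R$ only through $F$, $V$ and $V_\phi$. They are therefore smooth in $(R,Z)$ also at $R=R_c$.

Where $p_0\neq0$ we may use $(R,x^i)$ as independent variables. Then $\partial/\partial x^\mu$ becomes
\[
D_\mu=\frac{p_\mu}{\Phi'(R)}\,\partial_R+\delta^i_\mu\,\partial_i\,,
\]
where $\partial_i$ is now taken at fixed $R$. Multiplying the first equation of (\ref{sys}) by $\Phi'=\sqrt{3/2}\,f''/F$, we get
\begin{equation}
(p_\mu A^\mu)\,\partial_RZ+\Phi'(R)\,A^i\partial_iZ=\Phi'(R)\,B\,.
\label{hodo}
\end{equation}
Since $p_\mu$ is a component of $Z$, no derivative has been lost. Wherever $-p_\mu A^\mu$ is positive, (\ref{hodo}) is a symmetric hyperbolic system with {\it smooth} coefficients, and nothing special happens to it at $R_c$. We need three properties of its smooth solutions with $p_0<0$.

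\medskip\noindent{\it (P1) Recovery of the time coordinate.} Define $X(R,x)$ by $\partial_RX=\Phi'/p_0$, starting from a level $R=R_1$ on which $\partial_jX=-p_j/p_0$. One row of (\ref{hodo}), coming from (\ref{first}), is $p_0\partial_Rp_j-p_j\partial_Rp_0=\Phi'\partial_jp_0$. Hence
\[
\partial_R\left(\partial_jX+\frac{p_j}{p_0}\right)=\frac{-\Phi'\partial_jp_0+p_0\partial_Rp_j-p_j\partial_Rp_0}{p_0^2}=0\,.
\]
Setting $x^0=X$, we obtain $d\Phi(R)=p_\mu dx^\mu$. So within a branch $D_\mu=\partial/\partial x^\mu$, and $Z$ solves (\ref{sys}).

\medskip\noindent{\it (P2) Regularity at $R_c$.} By (\ref{hodo}),
\[
\frac{\partial_RZ}{\Phi'}=(p_\mu A^\mu)^{-1}\left(B-A^i\partial_iZ\right).
\]
Thus $D_\mu Z$ is a smooth function of $(R,x)$, including at $R_c$. In the coordinates $x^\mu$, the vector $Z$ is therefore $C^1$ up to the level $R=R_c$.

\medskip\noindent{\it (P3) Propagation of the constraints.} By (\ref{first}), $D_0(\psi_j-D_j\psi)=0$. So $\psi_j-D_j\psi$, which is smooth by (P2), does not depend on $R$. Suppose that it vanishes. Then the Bianchi identity and the matter equations give the usual linear homogeneous wave equation for $C^\mu$, with coefficients built from $R$, $Z$ and $D_\mu Z$. Write it in the form (\ref{first}) and transform it in the same way. By (P2) the result is a linear homogeneous symmetric hyperbolic system with smooth coefficients, for the smooth unknowns $(C^\mu,D_\nu C^\mu)$. If these vanish on one level of $R$ they vanish on all, and Eqs.~(\ref{ein1}) and (\ref{ein2}) hold.

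\subsection{Stability of the singularity and the impossibility of crossing it}

\begin{statement}\label{s3}
Take a Bianchi I bounce on $\mathbb T^3$ as in Statement~\ref{s1}, with matter as above, and a time $t_*\in[0,t_s)$ at which $f''\ne0$. All smooth Cauchy data with the same equation of state that are sufficiently close in $W^{7,2}$ to its data at $t_*$ have a maximal future development of the form $\{0\le x^0<X_c(x)\}\subset\mathbb R\times\mathbb T^3$. The function $X_c$ is smooth, and the boundary $\Sigma=\{x^0=X_c(x)\}$ has the following properties.
\begin{itemize}
\item[(i)] The Jordan frame metric is $C^2$ up to $\Sigma$, and $\Sigma$ is spacelike. Every future directed causal geodesic reaches $\Sigma$ at a finite affine parameter.
\item[(ii)] At every point of $\Sigma$ one has $R\to R_c$ and $\nabla^\mu R\,\nabla_\mu R\to-\infty$. No future directed timelike curve can leave the development in an extension with a $C^3$ metric.
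\item[(iii)] If $f''$ changes sign at $R_c$, as it does in cubic gravity, the metric has no $C^2$ continuation in $\mathbb R\times\mathbb T^3$ across any point of $\Sigma$ that satisfies Eq.~(\ref{trace}) in the sense of distributions with a locally integrable $T$.
\end{itemize}
\end{statement}

For the proof, write the background in the harmonic coordinates
\[
\tilde g=-\det(\tilde h)\,(dx^0)^2+\tilde h_{ij}(x^0)\,dx^idx^j\,,
\]
with $x^0=0$ at $t_*$. For the perturbed data take the same initial lapse and zero shift, and choose $\partial_0\tilde g_{0\mu}$ so that $C^\mu=0$. The constraint equations then give $\partial_0C^\mu=0$ initially \cite{Ring}.

Fix $t_*<t_1<t_2<t_s$, and let $R_1$ be the background value of $R$ at $t_1$. Up to $t_2$ the background stays in a compact part of its branch, where (\ref{sys}) is a smooth system for $(\phi,Z)$. So the perturbed solution exists on the same range of $x^0$, satisfies $C^\mu=0$, and is close to the background in $W^{6,2}$. By Sobolev embedding and the equations, it is also close in the spacetime $C^4$ norm. The background has $p_0<0$ at $t_1$. Hence near that time the perturbed level set $R=R_1$ is a smooth graph $x^0=X_1(x)$, on which $Z$ is $C^4$ close to its background value.

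Now regard the background as a function of $R$. By Statement~\ref{s1} it has a regular limit at $R_c$, with $p_0<0$ and $p_i=0$. So $-p_\mu A^\mu=|p_0|A^0$ is positive on the whole {\it closed} interval between $R_1$ and $R_c$, and the background is a smooth solution of (\ref{hodo}) there. Apply the stability theorem a second time, now to (\ref{hodo}). The perturbed values of $Z$ at $R_1$ give a smooth solution on the same closed interval. It remains close to the background, so that $p_0<0$, $\tilde g^{00}<0$, and $p_\mu$ is timelike.

Construct $X$ by (P1) with $X(R_1,x)=X_1(x)$, and put $X_c(x)=X(R_c,x)$. As $R$ goes from $R_1$ to $R_c$, $\Phi$ decreases, so $X$ increases strictly. By (P1) and (P3) we obtain a smooth solution of the field equations on $X_1\le x^0<X_c$. By uniqueness for (\ref{hodo}), it agrees with the earlier solution just above $X_1$. The two therefore join to a smooth solution on $0\le x^0<X_c$.

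By (P2), $\tilde g$ and $\phi$ are $C^2$ up to $\Sigma$, and so is $g=\tilde g/F$. By (P1), the timelike covector $p_\mu$ is normal to $\Sigma$. The closure of the region is compact, so causal curves obey $|dx^i/dx^0|\le{\rm const}$. Since $\phi$ is a time function above $X_1$, every inextendible causal curve runs from $x^0=0$ to $\Sigma$. In particular the region is globally hyperbolic. Along a causal geodesic with affine parameter $\ell$, the geodesic equation bounds the $x^0$ derivative of $\ln(dx^0/d\ell)$. So $\ell$ has a finite range. This proves (i).

Next,
\[
(f'')^2\,\nabla^\mu R\,\nabla_\mu R=\tfrac23F^2g^{\mu\nu}p_\mu p_\nu\,,
\]
and the right hand side has a strictly negative limit on $\Sigma$. So $\nabla^\mu R\,\nabla_\mu R\to-\infty$ along every future inextendible timelike curve. For a $C^3$ metric this scalar is continuous, which proves (ii). It also shows that the development is maximal.

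To prove (iii), suppose that such a continuation exists near a point of $\Sigma$. Use the coordinates $(y,x^i)$ with $y=x^0-X_c(x)$, and put $v=F(R)-F_c$. The Ricci scalar is continuous, and $F$ has a local minimum at $R_c$. So near that point $v$ is continuous, $v\ge0$, and $v=0$ at $y=0$. For $y<0$ we also have $v\ge\delta|y|$ with some $\delta>0$, because $p_0<0$ on $\Sigma$.

Let $\mathcal G^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Eq.~(\ref{trace}) says that $\partial_\mu(\mathcal G^{\mu\nu}\partial_\nu v)=W$, with $W$ locally integrable. Test it against
\[
\eta=\chi(x)\max(\epsilon-|y|,0)\,,
\]
where $\chi\ge0$ is a fixed nonzero smooth function of small support. This test function is allowed after mollification in $y$, since $v$ is continuous. As $\eta=O(\epsilon)$ and its support shrinks, $\int W\eta=o(\epsilon)$. On the other side,
\[
\partial_\mu(\mathcal G^{\mu\nu}\partial_\nu\eta)=\chi\,\mathcal G^{yy}\left[\delta(y-\epsilon)+\delta(y+\epsilon)-2\delta(y)\right]+\ldots\,,
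\]
where the omitted terms are uniformly bounded and supported in $|y|\le\epsilon$. Since $v\to0$ as $y\to0$, they contribute $o(\epsilon)$ when integrated against $v$. We are left with
\[
\int\chi\left[(\mathcal G^{yy}v)(\epsilon,x)+(\mathcal G^{yy}v)(-\epsilon,x)\right]d^3x=o(\epsilon)\,.
\]
But $\mathcal G^{yy}<0$ near $\Sigma$, $v(\epsilon,x)\ge0$ and $v(-\epsilon,x)\ge\delta\epsilon$. The left hand side is thus at most a negative constant times $\epsilon$. This contradiction completes the proof.

If $\dot F_0=0$ and $f''(R_0)\ne0$, Statement~\ref{s3} applies in both directions with $t_*=0$. {\it There is then an open set of data, without any symmetry, whose entire maximal development lies between two such singular hypersurfaces.}

The proof of (iii) uses only that $F$ arrives at a local minimum with nonzero slope. It therefore also shows that reflecting the scalar field at the end of a branch, as in Ref.~\cite{CS}, is an extra prescription and does not give a solution with a $C^2$ metric.

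\subsection{The relation between the multiple potentials}

Eq.~(\ref{hodo}) can be solved through $R_c$, although the spacetime cannot be continued. The last statement explains this. It also shows that the singularity occurs far from homogeneity.

\begin{statement}\label{s4}
Let $f''$ change sign at $R_c$, where $F$ has a positive local minimum. On $\mathbb T^3$ take any smooth solution of the Einstein frame constraints in which $\phi$ equals the constant $\Phi(R_c)$ and has a strictly negative future normal derivative. Then on each of the two branches adjacent to $R_c$ there is a solution of the field equations that attains these data on its future boundary.
\end{statement}

To see this, form $Z$ at $R=R_c$ from the data, with unit lapse, zero shift, $p_i=0$ and $C^\mu=0$. Then $-p_\mu A^\mu$ is positive, so (\ref{hodo}) has a smooth solution on an interval around $R_c$. Define $X$ by (P1) with $X(R_c,x)=0$. At $R_c$ we have $D_j=\partial_j$, so $\psi_j=D_j\psi$ and $D_jC^\mu=0$ there. By (P2) the reduced equations hold up to $R_c$, and the constraints then give $D_0C^\mu=0$ as usual. By (P3) the field equations hold on both sides. Finally, $\Phi(R)>\Phi(R_c)$ on both sides and $p_0<0$, so $X<0$ on both sides. This proves the statement.

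The potentials $V_1$ and $V_2$ of cubic gravity thus describe two sheets of a single smooth solution of (\ref{hodo}). Physical time turns back at the fold $R=R_c$. The sheets are two different spacetimes with a common final hypersurface, and neither is the future of the other.

\section{Conclusion}
\label{concl}

In polynomial metric $f(R)$ gravity with $f(0)\le0$ and attractive gravity, a bounce with nonpositive spatial curvature does not give a nonsingular universe. The bouncing condition $RF-f\le0$ puts a zero of $f''$ in the path of the solution, and two monotonic quantities drive the solution to it within the time (\ref{bound}). This holds for every degree, every amount of shear and every $\omega\ge0$. It replaces the infinite approach time proposed in Ref.~\cite{BC}, and it turns the local behavior noted in Ref.~\cite{ABS} into a global theorem. In the flat case we have also found all possibilities on the other side of the bounce.

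The singularity is weak, since the curvature stays bounded and only its derivative diverges. It is nevertheless stable without symmetry, and when $f''$ changes sign the field equations admit no $C^2$ continuation through it.

Some questions remain open. The stability theorem covers small perturbations of Bianchi I bounces and excludes dust, whose equations do not have the symmetric hyperbolic form used here. We have classified the second side of the bounce only for flat FLRW spacetime, and we have not decided whether strongly inhomogeneous bounces must also reach $f''=0$.

\end{document}
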